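\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alemma}{Lemma}[section]
\setlist[enumerate]{label=(\alph*),itemsep=0pt}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\XX}{\mathcal X}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ii}{\mathbf i}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cores}{cor}

\title{The order of growth of wild ramification in arboreal representations of postcritically bounded polynomials with potential good reduction}
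\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a polynomial $f$ of degree $d$ over a number field, and a place above a prime $p\mid d$ at which $f$ is postcritically bounded and has potential good reduction. Let $e_n$ be the ramification index, at this place, of the field generated by the $n$th preimages of a point with infinite backward orbit. Feiner proved that $v_p(e_n)\to\infty$. We prove that $v_p(e_n)$ has order $d^n$, the largest possible, unless $f$ is conjugate to a power map, a Chebyshev polynomial up to sign, or a twisted iterate of a lift of Frobenius. Each of these exceptions has base points for which the growth is only linear.
\end{abstract}

\section{Introduction}

Fix a number field $K$, a polynomial $f\in K[z]$ of degree $d\geq2$ with iterates $f^n$, and a point $a\in K$. Put
\[T_\infty(f,a)=\bigcup_{n\geq0}f^{-n}(a)\subseteq\overline K,\qquad K_n=K(f^{-n}(a)).\]
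Let $v$ be a place of $K$ above a prime $p$, and let $e_n$ be the ramification index of $K_n/K$ at $v$. We call $f$ \emph{postcritically bounded} at $v$ if its critical orbits in $\overline K_v$ are bounded. It has \emph{potential good reduction} if it is conjugate over $\overline K_v$ to a monic polynomial with integral coefficients.

Motivated by a conjecture of Bridy et al.\ \cite[Conjecture 6]{Bridy}, Feiner \cite[Theorem 1]{Feiner} showed that $v_p(e_n)\to\infty$ when $f$ has both properties, $p\mid d$, and $T_\infty(f,a)$ is infinite. In the other direction, $\Gal(K_n/K)$ embeds in the $n$-fold wreath product of $S_d$, so $v_p(e_n)=O(d^n)$. We show that this trivial bound gives the true order of growth, with an explicit list of exceptions.

For $q=p^\ell$, let $\Z_q$ be the Witt ring of $\F_q$, with Frobenius $\sigma$. Say that $f$ is of \emph{Kummer type} at $v$ if it is conjugate over $\overline K_v$ to $z^d$, to $\pm C_d$ with $C_d$ the Chebyshev polynomial, or, when $d=q=p^\ell$, to
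\begin{equation}\label{eq:frob}
\Psi^{\sigma^{\ell-1}}\circ\cdots\circ\Psi^\sigma\circ\Psi,\qquad\Psi\in\Z_q[z]\text{ monic of degree }p,\quad\Psi\equiv z^p\pmod p.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $p\mid d$, that $f$ is postcritically bounded and has potential good reduction at $v$, and that $T_\infty(f,a)$ is infinite.
\begin{enumerate}
\item If $f$ is not of Kummer type at $v$, there are $c,C>0$ such that, for all large $n$,
\[c\,d^n\leq v_p(e_n)\leq C\,d^n.\]
\item If $f$ is of Kummer type at $v$, then $v_p(e_n)\geq v_p(d)n-O(1)$. If in addition $|a|_v$ is large enough, then $v_p(e_n)\leq2v_p(d)n+O(1)$.
\end{enumerate}
\end{theorem}

In case (a), therefore, the wild inertia group at one prime already has positive Hausdorff dimension in the automorphism group of the $d$-ary tree.

The theorem is local. By a \emph{local field} we shall mean a finite extension of the completed maximal unramified extension of $\Q_p$. The \emph{B\"ottcher coordinate} of a monic $f$ is the unique Laurent series $\phi=z+b_0+b_1z^{-1}+\cdots$ with $\phi\circ f=\phi^d$. We call it \emph{integral} if all the $b_i$ are. Theorem \ref{thm:main} will follow from the next two results.

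\begin{theorem}\label{thm:local}
Let $L$ be a local field, let $f\in\OO_L[z]$ be monic and postcritically bounded, with $p\mid d$, and let $a\in L$ have $T_\infty(f,a)$ infinite. If $\phi$ is not integral, then $v_p[L(f^{-n}(a)):L]\geq c\,d^n$ for some $c>0$ and all large $n$.
\end{theorem}

\begin{theorem}\label{thm:bottcher}
Let $f\in\overline\Z_p[z]$ be monic and postcritically bounded, with $p\mid d$. Then $\phi$ is integral if and only if $f$ is of Kummer type.
\end{theorem}

When $d$ is a power of $p$, potential good reduction is automatic \cite[\S3]{Feiner}. For example, $z^2+c$ with $c\in\overline\Z_2$ is of Kummer type exactly when $c\in2\Z_2$. So for every odd integer $c$, and every base point, $v_2(e_n)\asymp2^n$. When $d$ is not a power of $p$, the only exceptions are $z^d$ and $\pm C_d$. We do not determine the order of growth in the absence of potential good reduction, nor for the maps \eqref{eq:frob} at integral base points.

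The closest earlier work, besides \cite{Feiner}, is the following. Anderson, Hamblen, Poonen and Walton \cite{AHPW} treat unicritical polynomials. Sing \cite{Sing} describes the ramification filtration along single backward orbits for certain polynomials of prime power degree. Hamblen and Jones \cite{HJ} obtain deep ramification from roots of unity. Barcau and Pa\c sol \cite{BP} show, for monic integral $f$ with inseparable reduction, that each integral backward orbit generates an unramified or a deeply ramified extension. A single backward orbit has degree at most $d^n$ at level $n$, so it accounts only for linear growth of $v_p(e_n)$. B\"ottcher coordinates were applied to arboreal representations by Ingram \cite{Ingram}, and cases of their integrality for $p\mid d$ are in \cite{SS}. The family \eqref{eq:frob} is close to the relative Lubin--Tate towers studied by Berger \cite{Berger}.

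\subsection{Outline}
Write $d=qm$ with $q$ a power of $p$ and $p\nmid m$. Deep in the tree, the extensions along a branch have nearly maximal different. It follows that wild inertia has $m^n$ orbits of size $q^n$ on level $n$, each with a uniserial permutation module (Section \ref{sec:val}). In Section \ref{sec:gen} we compare the ramification groups with the inertia group at the Gauss point. If $\phi$ is not integral, the latter acts non-regularly on its orbits, and orbits that separate early are not isomorphic. The first fact gives a contribution of order $q^n$ from each orbit (Section \ref{sec:one}). The second makes the contributions independent (Section \ref{sec:sep}). Section \ref{sec:bot} proves Theorem \ref{thm:bottcher}, and the appendix contains the group theory.

\subsection{Notation}
\begin{enumerate}[label=(\arabic*)]
\item $d=qm$, $q=p^\ell$, $\ell\geq1$ and $p\nmid m$. We normalize $v$ by $v(p)=1$. A bar over an element denotes reduction.
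\item A local field $F$ has integers $\OO_F$, uniformizer $\varpi_F$, residue field $\Fb$ and absolute Galois group $G_F$. We put $e_F=1/v(\varpi_F)$.
\item $\dd(E/F)$ is the valuation of the different, and $\Omega_{E/F}=\Omega_{\OO_E/\OO_F}$. The \emph{length} of $\OO_E/y\OO_E$ is $v(y)$.
\end{enumerate}

\section{Ramification Groups}

For $\rho>0$, let $G_F(\rho)$ be the ramification group $G_F^{e_F\rho-1}$ in the upper numbering. For $E/F$ finite Galois and $\sigma\in\Gal(E/F)$, put $\ii(\sigma)=\min_{y\in\OO_E}v(\sigma y-y)$. By \cite[IV, \S3]{Serre}, the image of $G_F(\rho)$ in $\Gal(E/F)$ is
\begin{equation}\label{eq:ram}
\{\sigma:\ii(\sigma)\geq s\},\qquad\text{where}\quad\sum_\sigma\min\{\ii(\sigma),s\}=\rho.
\end{equation}
We use Herbrand's theorem in the following form.

\begin{lemma}\label{lem:herbrand}
Let $F/L$ be finite and put $u=\sum_\sigma\min\{v(\sigma\varpi_F-\varpi_F),\rho\}$, summed over the $L$-embeddings of $F$. Then $G_F(\rho)=G_F\cap G_L(u)$. Moreover $G_L(u)\subseteq G_F$ if and only if $v(\sigma\varpi_F-\varpi_F)<\rho$ for all $\sigma\neq1$, and in that case $u=\rho+\dd(F/L)$.
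\end{lemma}
\begin{proof}
Let $E\supseteq F$ be finite Galois over $L$, put $H=\Gal(E/F)$, and let $s$ be as in \eqref{eq:ram}. We have $v(\sigma\varpi_F-\varpi_F)=\sum_{\tau\in H}\ii(\sigma\tau)$ by \cite[IV, Proposition 3]{Serre}, whose proof does not need $H$ to be normal. If $\sigma$ maximizes $\ii$ on its coset, then $\ii(\sigma\tau)=\min\{\ii(\sigma),\ii(\tau)\}$. Hence $\ii(\sigma)\geq s$ if and only if $v(\sigma\varpi_F-\varpi_F)\geq\rho$, and $\sum_\tau\min\{\ii(\sigma\tau),s\}=\min\{v(\sigma\varpi_F-\varpi_F),\rho\}$. Now sum over the cosets.
\end{proof}

Recall also that $\Omega_{F/L}$ is generated by $d\varpi_F$ and has length $\dd(F/L)$, and that $0\to\OO_E\otimes\Omega_{F/L}\to\Omega_{E/L}\to\Omega_{E/F}\to0$ is exact.

\section{Valuative Data for the Preimage Tree}\label{sec:val}

Until the end of Section \ref{sec:sep}, $L$, $f$ and $a$ are as in Theorem \ref{thm:local}, and we enlarge $L$ to contain $\mu_p$. The hypothesis on $\phi$ is first used in Section \ref{sec:rigid}. A critical point of negative valuation would escape, so
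\[f'=dB\quad\text{with }B\in\OO_L[z]\text{ monic}.\]
In particular $\bar f$ is a polynomial in $z^q$, of separable degree $m$.

The \emph{vertices of level $n$} are the points of $f^{-n}(a)$, and $\alpha$ lies above its ancestors $f^i(\alpha)$. To \emph{rebase} is to replace $a$ by a vertex $\alpha$ and $L$ by $L(\alpha)$. It suffices to prove Theorem \ref{thm:local} after rebasing.

If $v(\alpha)\geq0$, let $t(\alpha)$ be $\alpha$ minus the Teichm\"uller lift of $\bar\alpha$. Otherwise put $t(\alpha)=1/\alpha$ and $\bar\alpha=\infty$. Then $t(f(\alpha))=g_\alpha(t(\alpha))$ for a series $g_\alpha\in\OO_L[[T]]$ depending only on $\bar\alpha$. Its reduction is a series in $T^q$, whose order is the local degree of $\bar f$ at $\bar\alpha$. The series $g_\alpha'/d$ is integral, of Weierstrass degree less than $d$. Taylor's formula gives
\begin{equation}\label{eq:contract}
v(g_\alpha(y)-g_\alpha(y'))\geq v(y-y')+\min\{1,v(y-y')\}.
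\end{equation}

\begin{proposition}\label{prop:tower}
After rebasing, there are $D\in\{q,d\}$ and $\delta\in\mathbb R$ for which the following hold, uniformly in the vertex $\alpha$. Here $n$ is the level of $\alpha$, $F=L(\alpha)$, $t=t(\alpha)$ and $\varpi=\varpi_F$.
\begin{enumerate}
\item $\alpha$ is not critical, $[F:L]=D^n$, and $v(t)=D^{-n}v(t(a))<\infty$.
\item $\dd(F/L)=\ell n+\delta+O(q^{-n})$, and $\Omega_{F/L}/\OO_F\,dt$ has length $O(q^{-n})$.
\item $v(\sigma\varpi-\varpi)\leq\ell+1$ for each $L$-embedding $\sigma\neq1$ of $F$. For each $\rho>0$, the number of $\sigma$ with $v(\sigma\varpi-\varpi)\geq\rho$ is bounded.
\end{enumerate}
These properties survive any further rebasing.
\end{proposition}

Part (a) follows the valuation arguments of \cite{Feiner,Sing}. The unboundedness of the differents along a ramified branch is proved in another way in \cite{BP}.

\begin{proof}
(a) If the backward orbit of $\bar a$ is finite, each of its points has a single preimage. The local degrees there are all $d$, and we put $D=d$. Otherwise it contains a backward sequence of distinct points. The set formed by $\infty$, the zeros of $\bar B$ and the points of local degree $\neq q$ has finite forward orbit, so far along this sequence the entire backward orbit avoids it. In this case we put $D=q$.

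In either case at least two infinite branches reduce to the chosen sequence. By \eqref{eq:contract}, at most one of them has $v(t)\geq v(\varpi_L)$ at infinitely many vertices. Choose a vertex far along another one. Above it $v(t(\alpha))=v(t(f(\alpha)))/D$, and Weierstrass preparation gives $[L(\alpha):L(f(\alpha))]\leq D$. So the positive integer $r=e_Fv(t)$ does not increase as we go up. Rebase at a vertex where it is least. Then $r$ is constant, and each step has degree $D$.

We also have $v(g_\alpha'(t))=\ell+\eta_n$, where $\eta_n=O(D^{-n})$ depends only on $n$. Indeed $\eta_n=0$ in the second case above, and in the first case all vertices of level $n$ are conjugate. Rebase so that $\eta_n\leq1$ for all $n$. Then no vertex is critical.

(c) We have $v(\sigma\varpi-\varpi)\leq v(\sigma t-t)$. If $\gamma$ is the lowest ancestor of $\alpha$ moved by $\sigma$, then $v(\sigma t(\gamma)-t(\gamma))\leq v(g_\gamma'(t(\gamma)))\leq\ell+1$. Now \eqref{eq:contract} gives the first claim. It also bounds the distance from $\gamma$ to $\alpha$ in terms of $\rho$, which gives the second.

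(b) We first claim that for each $i$ there is $c_i>0$ such that, for large $n$, at least $q^i$ conjugates $t'$ of $t$ over $L(f^i(\alpha))$ satisfy $v(t'-t)\geq c_i$. These conjugates are the zeros of $G(T)-G(t)$ in the open unit disk, where $G$ is a composite of $i$ series $g_\gamma$. In $G(t+Y)-G(t)$ the coefficients of $Y,\dots,Y^{q^i-1}$ are divisible by $\varpi_L$, while that of $Y^{q^i}$ has valuation $(D^i-q^i)v(t)\to0$. The Newton polygon proves the claim.

For $D^n>r$, write $t=h(\varpi)$ with $h\in\OO_L[T]$ of degree less than $D^n$. The nonzero terms of $h(\varpi)$ have distinct valuations, as do those of $h'(\varpi)$. Hence $h$ has Weierstrass degree $r$, and
\[\ve(\alpha):=v(h'(\varpi))\leq v(r)+v(t).\]
Fix $i$ with $q^i>r$. Each conjugate of $\varpi$ belonging to one of the $q^i$ conjugates $t'$ differs from one of the $r$ zeros of $h-t$ in the open disk by an element of valuation at least $c_i/r$. Two of them are close to the same zero, so $\dd(F/L(f^i(\alpha)))\geq c_i/r$. Thus $\dd(F/L)\to\infty$ uniformly.

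For large $n$, then, $dt$ generates a module of length $\dd(F/L)-\ve(\alpha)>0$. Put $F^-=L(f(\alpha))$. The identity $dt(f(\alpha))=g_\alpha'(t)\,dt$ yields
\begin{equation}\label{eq:eps}
\ve(f(\alpha))-\ve(\alpha)=v(g_\alpha'(t))-\dd(F/F^-)=\sum_{\sigma\neq1}v\left(\frac{\sigma t-t}{\sigma\varpi-\varpi}\right),
\end{equation}
where $\sigma$ runs over the $F^-$-embeddings of $F$. Every term is nonnegative. Suppose that the sum is less than $c_1/2$. Then $q-1$ of the $\sigma$ have $v(\sigma\varpi-\varpi)>c_1/2$. The corresponding quotients are congruent to $h'(\varpi)$ modulo $\sigma\varpi-\varpi$, so they have valuation $\ve(\alpha)$. Hence $\ve(f(\alpha))\geq q\ve(\alpha)$. As $\ve$ is bounded, the sum can reach $c_1/2$ only boundedly often along a branch. Therefore $\ve(\alpha)=O(q^{-n})$. Rebasing once more and summing the first equality of \eqref{eq:eps} gives (b).
\end{proof}

Combining this with Lemma \ref{lem:herbrand} gives the following.

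\begin{corollary}\label{cor:levels}
There is $C_0$ such that $G_L(u)$ fixes every vertex of level $n$ if $u\geq\ell n+C_0$, and none if $0<u\leq\ell n-C_0$. For each $\rho>0$ there is $C$ such that $G_{L(\alpha)}(\rho)\subseteq G_L(\ell n-C)$ for all $\alpha$ of large level $n$.
\end{corollary}

Let $P\subset G_L$ be the wild inertia group. It contains $G_L(u)$ for $u>1$. By Proposition \ref{prop:tower}(a), it has $m^n$ orbits on level $n$, each of size $q^n$. For such an orbit $X$, refine the maps to its ancestors into a chain of $P$-sets
\[X=X_{\ell n}\to\cdots\to X_1\to X_0,\qquad|X_s|=p^s.\]

\begin{proposition}\label{prop:uniserial}
After rebasing, $P$ acts uniserially on every orbit, in the sense of the appendix.
\end{proposition}
\begin{proof}
Put $\dd^*(E/F)=\dd(E/F)-v(\varpi_F)+v(\varpi_E)$. This is additive in towers and vanishes on tame extensions. Let $E_0$ be the maximal tame subextension of $L(f^{-n}(a))/L$. The chain gives cyclic extensions $E_{s+1}=E_s(u_s^{1/p})$. By Kummer theory we may assume that either $u_s$ is a uniformizer, and then we put $b_s=0$, or $b_s=e_{E_s}v(u_s-1)$ is positive, prime to $p$ and less than $pe_{E_s}/(p-1)$. The ramification break of $E_{s+1}/E_s$ is $pe_{E_s}/(p-1)-b_s$, so
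\[\dd^*(E_{s+1}/E_s)=1-\frac{(p-1)b_s}{pe_{E_s}}.\]
By Proposition \ref{prop:tower}(b), we can rebase so that $\dd^*\geq\ell-q^{-i}/4$ for every step from level $i-1$ to level $i$. Then $\dd^*(E_{s+1}/E_s)\geq1-p^{-s}/4$. Hence every $b_s$ is at most $e_{E_0}/2$, and every break exceeds $e_{E_0}/2$. The norm preserves the exact level of a unit below the break \cite[V, \S3]{Serre}. So $N_{E_s/E_0}(u_s)$ is a uniformizer or a unit of level $b_s$, and is not a $p$th power. Under Kummer theory the norm is the corestriction.
\end{proof}

By Lemma \ref{A:crit}, the sets $X_s$ are uniquely determined. For $s\leq\ell k$ they depend only on the ancestor of $X$ at level $k$.

\section{The Generic Tree}\label{sec:gen}

Let $\HH$ be the completion of $L(x)$ for the Gauss valuation. The \emph{generic tree} is the tree of iterated preimages of $x$ in $\overline\HH$. Put
\[I=\Gal(\overline\HH/\HH^{\rm ur}\overline L).\]
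For a vertex $x_n$ of level $n$, the field $\HH(x_n)$ is the Gauss completion of $L(x_n)$. It has degree $d^n$ over $\HH$, with residual inseparable degree $q^n$. So the $I$-orbits on level $n$ are the fibers of reduction, they have size $q^n$, and $G_\HH$ permutes them transitively. Also, the stabilizer of $x_n$ in $I$ acts above $x_n$ just as $I$ acts on the whole tree. We call this \emph{self-similarity}.

\subsection{Specialization}
Fix $j$. By Epp's theorem \cite[Tag 09F9]{Stacks}, there is a finite $L'/L$ such that the splitting field $\HH_j$ of $f^j(Y)-x$ over $L'\HH$ has ramification index $1$. Let $\HH'$ be its maximal unramified subextension. The residue fields are function fields in one variable over $\Fb$, so $\HH_j=\HH'(w)$ with $\bar w^{[\HH_j:\HH']}=\bar x$. Consequently:
\begin{itemize}
\item[$(*)$] If $\mathbf F\supseteq\HH'$ is a henselian valued field in whose residue field $\bar x$ is not a $p$th power, then $\mathbf F(w)$ has degree $[\HH_j:\HH']$ over $\mathbf F$ and valuation ring $\OO_{\mathbf F}[w]$.
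\end{itemize}
In particular $\Gal(\HH_j/\HH')$ is the image $I_j$ of $I$ on the first $j$ levels. Put $\ii(\sigma)=v(\sigma w-w)>0$ for $\sigma\in I_j$, and define $I_j(\rho)$ by \eqref{eq:ram}. These groups are normal in $\Gal(\HH_j/L'\HH)$, they have finitely many jumps, and $I_j(\rho)=I_j$ for small $\rho$.

\begin{proposition}\label{prop:special}
Fix $j$ and a number $\rho>0$ that is not a jump. For every vertex $\alpha$ of large enough level, the $j$ levels above $\alpha$ can be identified with the first $j$ levels of the generic tree so that $G_{L(\alpha)}(\rho)$ has image $I_j(\rho)$.
\end{proposition}
\begin{proof}
Take any sequence of vertices whose levels tend to infinity, and a nonprincipal ultrafilter on it. It suffices to prove the claim for almost all of its terms. Put $F_\alpha=L'(\alpha)$ and $E_\alpha=L'(f^{-j}(\alpha))$. For each $\rho'>0$, Corollary \ref{cor:levels} shows that $G_{L(\alpha)}(\rho')$ eventually fixes $L'$. So by Lemma \ref{lem:herbrand}, $\dd(F_\alpha/L(\alpha))\to0$ and $G_{L(\alpha)}(\rho)=G_{F_\alpha}(\rho-o(1))$.

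Let $\mathbf F$ be the ring of sequences in $\prod F_\alpha$ with valuations bounded below, modulo those with $\lim v=\infty$. This is a complete field with valuation $\lim v$. Define $\mathbf E$ in the same way from the $E_\alpha$. If $Q\in\OO_{L'}[z]$ has nonzero reduction, then $|v(Q(\alpha))|\leq v(t(\alpha))\deg Q$ for large levels. Hence $x\mapsto(\alpha)$ embeds $L'\HH$ isometrically in $\mathbf F$.

We claim that $\bar x$ is not a $p$th power in the residue field of $\mathbf F$. Otherwise $t(\alpha)=y_\alpha^p+z_\alpha$ for almost all $\alpha$, with $y_\alpha\in\OO_{F_\alpha}$ and $v(z_\alpha)\geq c>0$. Then $\Omega_{F_\alpha/L}/\OO_{F_\alpha}dt(\alpha)$ has length at least $\min\{1,c\}-o(1)$. But this length is $\dd(F_\alpha/L(\alpha))+o(1)=o(1)$ by Proposition \ref{prop:tower}(b).

The preimages of the $\alpha$ give all the preimages of $x$ up to level $j$. This embeds $\HH_j$ in $\mathbf E$ and identifies the trees for almost all $\alpha$. We may assume that $\Gal(E_\alpha/F_\alpha)$ is a fixed permutation group $G$. It acts faithfully on $\mathbf E$ with fixed field $\mathbf F$, and $\mathbf E=\mathbf F\HH_j$. The functions $\ii$ of the extensions $E_\alpha/F_\alpha$ converge to $\sigma\mapsto\min_{y\in\OO_{\mathbf E}}v(\sigma y-y)$. Apply $(*)$ to $\mathbf F\HH'$, which is unramified over $\mathbf F$. It shows that $I_j\subseteq G$ and that the limit function equals $\ii$ on $I_j$. The other elements of $G$ move the residue field of $\HH_j$, so the limit function vanishes on them. The claim now follows from \eqref{eq:ram}.
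\end{proof}

Fix $\rho>\ell+1$ that is not a jump for any $j$, and put
\[W_k=G_L(\ell k+\delta+\rho).\]

\begin{corollary}\label{cor:W}
\begin{enumerate}
\item For each $j$ and all large $k$, the group $W_k$ fixes every vertex of level $k$ and acts as $I_j(\rho)$ on the $j$ levels above it.
\item There is an integer $C_1$ such that, for large $k$, $W_k$ fixes no vertex of level $k+C_1$.
\item The $I$-invariant partitions of an $I$-orbit are totally ordered by refinement.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{lem:herbrand} and Proposition \ref{prop:tower}, $W_k=G_{L(\alpha)}(\rho+o(1))$ for $\alpha$ of level $k$. This gives (a), and (b) follows from Corollary \ref{cor:levels}. By Lemma \ref{A:normal}, the stabilizer in $W_k$ of a vertex of level $k+C_1$ acts uniserially on the part of any $P$-orbit lying above it. Part (a), self-similarity and Lemma \ref{A:crit} now give (c).
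\end{proof}

\subsection{Rigidity}\label{sec:rigid}
Put $T=1/x$, $\Lambda=\OO_L[[T]]$ and $g(T)=1/f(1/T)\in T^d(1+T\Lambda)$. Let $\EE\supset\HH$ be the $\varpi_L$-adic completion of the fraction field of $\Lambda$. The series $\beta(T)=1/\phi(1/T)$ satisfies $\beta\circ g=\beta^d$, and it is integral exactly when $\phi$ is. The $d^n$ solutions of $g^n(Y)=g^n(T)$ are the series
\[\iota_\zeta=\beta^{-1}(\zeta\beta(T))\in\overline L[[T]],\qquad\zeta^{d^n}=1,\]
where $g^n$ is the iterate. Note that $g\circ\iota_\zeta=\iota_{\zeta^d}\circ g$, and that $(g^n)'$ is $d^nT^{d^n-1}$ times a unit of $\Lambda$.

\begin{lemma}\label{lem:linearize}
If $\zeta^{d^n}=1$, $\zeta$ has order $M$ and $\iota_\zeta$ is integral, then $\beta$ is integral modulo $T^{M+1}$.
\end{lemma}
\begin{proof}
Enlarge $L$ to contain $\zeta$. The ring $\Lambda_0$ of invariants of $\iota_\zeta$ in $\Lambda$ is the power series ring in $\prod_i\iota_{\zeta^i}$, and it contains $g^n$. By the formula for $(g^n)'$, every height one prime of $\Lambda$ other than $(T)$ and $(\varpi_L)$ has ramification index $1$ over $\Lambda_0$. So does $(\varpi_L)$. The element $w=\sum_i\zeta^{-i}\iota_{\zeta^i}=MT+\cdots$ satisfies $w\circ\iota_\zeta=\zeta w$, so its divisor is invariant. As $\Lambda_0$ is factorial, we may divide $w$ by an element of $\Lambda_0$ so that $w\in T(1+T\Lambda)$. Now $w/\beta$ is invariant, hence a series in $\beta^M$. Thus $\beta\equiv w\pmod{T^{M+1}}$.
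\end{proof}

From here to the end of Section \ref{sec:sep} we assume that $\phi$ is not integral.

\begin{proposition}\label{prop:nonregular}
There is $j_0$ such that, on each $I$-orbit of level $j_0$, some element of $I$ has a fixed point but does not act trivially.
\end{proposition}
\begin{proof}
Suppose that this fails at level $i$, and put $Q=q^i$. Take a vertex of level $i$ as the new variable $x$. After enlarging $L$ we may assume that $\mu_Q\subset L$, and that all roots $y$ of $f^i(y)=f^i(x)$ with $\bar y=\bar x$ lie in $\HH^{\rm ur}$.

Write $g^i$ as the $m^i$th power of $h\in T^Q(1+T\Lambda)$. Let $R\in\Lambda[Y]$ be the Weierstrass polynomial of $h(Y)-h(T)$. Its reduction is $(Y-T)^Q$, so its roots are the reciprocals of those $y$. Its splitting field is therefore unramified at $(\varpi_L)$. It is unramified at $(T)$, since $R$ splits in $L[[T]]$ with roots $\iota_\zeta$, $\zeta\in\mu_Q$. It is unramified at the other height one primes, since $h'$ is $QT^{Q-1}$ times a unit. By Zariski--Nagata purity \cite[Tag 0BMB]{Stacks}, the normalization of $\Lambda$ in this field is \'etale over $\Lambda$. As $\Lambda$ is strictly henselian, the $\iota_\zeta$ lie in $\Lambda$. By Lemma \ref{lem:linearize}, this cannot happen for all $i$.
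\end{proof}

\begin{proposition}\label{prop:rigid}
Let $(x_n)$ and $(y_n)$ be infinite branches of the generic tree. If $x_n$ and $y_n$ have the same stabilizer in $I$ for every $n$, then the branches are equal.
\end{proposition}
\begin{proof}
Suppose first that $\bar x_n=\bar y_n$ for all $n$, and that $x_i\neq y_i$. Take $n=i+j_0$. Partition the orbit of $x_n$ according to stabilizers. This partition is invariant, and it does not refine the partition by ancestors at level $i$. By Corollary \ref{cor:W}(c), the stabilizer of $x_n$ fixes all points of the orbit above $x_i$. By self-similarity this contradicts Proposition \ref{prop:nonregular}.

For the general case, embed $\overline\HH$ in $\overline\EE$. Put $T_n=1/x_n$, $\Lambda_n=\Lambda[T_n]=\OO_L[[T_n]]$ and $\EE_n=\EE(x_n)$. The reduction of $g^n$ is the $d^n$th power of a series of order one. It follows that $1/\bar y_n\in T_n\Fb[[T_n]]$. If $\sigma\in G_\EE$ fixes every $x_n$, then $(\sigma y_n)$ has the same reductions as $(y_n)$, and the same stabilizers in $I$. By the first case $\sigma y_n=y_n$. So each $y_n$ lies in some $\EE_N$ with $N\geq n$.

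Choose $Z\in T_{n+i}\Lambda_{n+i}$ congruent to $1/y_{n+i}$ modulo $\varpi_L$. Since $\bar g'=0$,
\[1/y_n\equiv g^i(Z)\pmod{\varpi_L^{i+1}},\qquad g^i(Z)\in\Lambda_{n+i}.\]
For $n+i\geq N$, the ring $\Lambda_{n+i}$ has a basis over $\Lambda_N$ consisting of powers of $T_{n+i}$, and this is also a basis of $\OO_{\EE_{n+i}}$ over $\OO_{\EE_N}$. Hence $1/y_n\in\Lambda_N+\varpi_L^{i+1}\OO_{\EE_N}$ for all large $i$, and so $1/y_n\in\Lambda_N$.

Being a power series in $T_N$, this element equals $\iota_{\zeta_n}(T_n)$ for some $\zeta_n\in\mu_{d^n}$. So $\iota_{\zeta_n}\circ g^{N-n}$ is integral. Because $g$ has leading coefficient $1$, so is $\iota_{\zeta_n}$. Finally $\zeta_{n+1}^d=\zeta_n$. If some $\zeta_n\neq1$, the orders of the $\zeta_n$ tend to infinity, contrary to Lemma \ref{lem:linearize}.
\end{proof}

\begin{corollary}\label{cor:iso}
There is $N_0$ such that each $P$-orbit of vertices is isomorphic, as a $P$-set, to at most $N_0$ orbits of the same level.
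\end{corollary}
\begin{proof}
By Proposition \ref{prop:rigid} and K\"onig's lemma, there is $R$ such that two generic paths of length $R$ from the root, with the same stabilizers at every level, agree at level $1$. By Proposition \ref{prop:special}, there is $k_1$ such that the stabilizer in $P$ of any vertex of level at least $k_1$ induces a group containing $I_R$ on the next $R$ levels. Suppose that two vertices of level $n$ have the same stabilizer in $P$. By Lemma \ref{A:crit}, so do their ancestors at each level. Their last common ancestor therefore has level less than $k_1$ or greater than $n-R$. So $N_0=d^{k_1+R}$ works.
\end{proof}

\section{A Lower Bound on Each Orbit}\label{sec:one}

Let $\St(s)$ be the group of elements of $P$ that act trivially on $X_s$ for \emph{every} orbit $X$. For an orbit with $|X|>p^s$, let $U_{X,s}\subseteq\F_p^{X_s}$ be the module of labels of $\St(s)$, as defined in the appendix. Let $K_{X,s}$ be the kernel of $\St(s)\to U_{X,s}$. It consists of the elements of $\St(s)$ that act trivially on $X_{s+1}$.

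\begin{proposition}\label{prop:layers}
There are $j$, $k_0$ and $0\leq s_0<\ell j$ with the following property. For $k\geq k_0$, put $s_k=\ell k+s_0$. Then $\dim U_{X,s_k}>q^k$ for every orbit $X$ of level at least $k+j$.
\end{proposition}
\begin{proof}
We first show that $I_j(\rho)$ has nilpotency class greater than $\ell j$ when $j$ is large. Suppose not. Take $k$ large in terms of $j$, and an orbit $X$ of level $n=k+j$. By Corollary \ref{cor:W}(a), $W_k$ acts on $X$ with class at most $\ell j$.

Choose $\rho_0$ so small that $I_{j_0}(\rho_0)=I_{j_0}$. By Corollary \ref{cor:levels}, there is a constant $C$ such that $S=G_L(\ell n-C)$ contains $G_{L(\gamma)}(\rho_0)$ for all $\gamma$ of level $n-j_0$, and the orbits of $S$ on $X$ have size at most a constant $c$. Neither constant depends on $j$, so $S\subseteq W_k$ if $j$ is large. By Propositions \ref{prop:special} and \ref{prop:nonregular}, some element of $S$ fixes a point of $X$ without fixing its $S$-orbit. Lemma \ref{A:fix} and Corollary \ref{cor:W}(b) then give $q^{k+j}<c^3\ell j\,q^{k+C_1}$, which is false for large $j$.

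Fix such a $j$, and write $\gamma_i$ for the terms of the lower central series. The group $\gamma_i(I_j(\rho))$ is normal in the transitive group $\Gal(\HH_j/L'\HH)$. So all its orbits on level $j$ have the same size $p^{a_i}$. We have $\ell j\geq a_1\geq\cdots\geq a_{\ell j+1}\geq1$, so $a_i=a_{i+1}\geq1$ for some $i$. Put $s_0=\ell j-a_i$.

Let $k$ be large, and put $N=\gamma_i(W_k)$. On every orbit $X$ of level $k+j$, the normal subgroups $N$ and $[N,W_k]$ of $P$ have orbits of size $p^{a_i}$. By Lemma \ref{A:crit}, these are the fibers of $X\to X_{s_k}$. Hence $N\subseteq\St(s_k)$, and $[N,W_k]$ acts nontrivially on $X_{s_k+1}$. So $W_k$ acts nontrivially on $U_{X,s_k}$. But it acts trivially on $\F_p^{X_{\ell k}}$, which is the unique submodule of dimension $q^k$.
\end{proof}

When $m=1$ this already proves Theorem \ref{thm:local}.

\section{Separating the Orbits}\label{sec:sep}

\begin{proof}[Proof of Theorem \ref{thm:local}]
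Let $k$ be large and put $n=k+j$. Implied constants will not depend on $k$. Let $\XX$ be the set of the $m^n$ orbits of level $n$, and put $M_X=\F_p^{X_{s_k}}$. Let $V\subseteq\bigoplus_XM_X$ be the image of $\St(s_k)$ under the label maps. It is a subquotient of $\Gal(L(f^{-n}(a))/L)$, so it suffices to show that $\dim V\gg d^n$. In doing so we may replace $V$ by a submodule, or by its projection to some of the summands. We use the notation $J$, $J_N$, $A_s$ and $M^{(r)}$ of the appendix. The projection of $V$ to $M_X$ is $M_X^{(r_X)}$, with $r_X>q^k$.

\emph{Step 1: making the $r_X$ equal.} Choose $k'=k-O(1)$ so that $s=s_{k'}$ satisfies $p^{s+3}\leq q^k/2$. Write $r_X=b_Xp^s+e_X$ with $0<e_X\leq p^s$. The $b_X$ are bounded. Keeping a positive proportion of $\XX$, we may assume that they are equal. Multiplying $V$ by a power $J^{ip^s}$ with $i<p$, we may also assume that they are $1$ modulo $p$.

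Now multiply $p$ times by $J^{(p-1)p^s}J_{\St(s)}$. By Lemma \ref{A:labels}(b), each time $b_X$ drops by $p$, and $A_s^{(e_X)}$ is replaced by $U_{X,s}A_s^{(e_X)}$. Since $\dim U_{X,s}>q^{k'}$, Lemma \ref{A:labels}(c) shows that the final $A_s^{(e_X)}$ is a module over the ring $A_{\ell k'}$. Being also $P$-stable, it has dimension divisible by $q^{k'}$. So $e_X$ now takes only boundedly many values. Shrinking $\XX$ again, we obtain
\[r_X=r\geq q^k/2\quad\text{for all }X\in\XX,\qquad|\XX|\gg m^n.\]

\emph{Step 2: types.} Let $k''=k-O(1)$, to be fixed below. The \emph{type} of $X$ is the sequence $(K_{X,s_i})_{k_0\leq i\leq k''}$. If $K_{X,s_i}=K_{X',s_i}$, then $U_{X,s_i}\cong U_{X',s_i}$. Their submodules of dimension $q^i$ are then isomorphic, so $X_{\ell i}\cong X'_{\ell i}$ by Lemma \ref{A:brauer}. Also, $K_{X,s_i}$ depends only on the ancestor of $X$ at level $i+j$. Corollary \ref{cor:iso} now has two consequences.
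\begin{enumerate}[label=(\roman*)]
\item Each type contains $O(1)$ orbits, so $\gg m^n$ types occur in $\XX$.
\item Given $X$ and $i$, at most $N_1$ groups $K_{X',s_i}$ arise from orbits $X'$ whose type agrees with that of $X$ before the $i$th place. Here $N_1$ depends on none of $X$, $i$ and $k''$.
\end{enumerate}
Choose $k''$ so that $4N_1p^{s_{k''}+1}\leq r/2$. For each $i$, order the groups $K_{X,s_i}$ totally, putting those of smaller index in $P$ first. Order the types lexicographically. Suppose that $X'$ has smaller type than $X$, with first difference at the $i$th place. Then $N=K_{X',s_i}$ is not contained in $K_{X,s_i}$. So this normal subgroup of $P$ acts nontrivially on $X_{s_i+1}$, trivially on $X'_{s_i+1}$, and trivially on $X''_{s_i}$ for every orbit $X''$.

\emph{Step 3: isolating a type.} Fix $X$, and list these groups $N$. By (ii) there are at most $N_1$ for each $i$. We multiply $V$ by the ideals $J_N$ one at a time, in order of decreasing $i$. Let $\nu$ denote the current dimension of the projection to $M_X$. Before each multiplication, we multiply by a power of $J$ with exponent less than $p^{s_i+1}$, so as to make $\nu\equiv2p^{s_i}\pmod{p^{s_i+1}}$.

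By Lemma \ref{A:labels}(b), $J_N$ then lowers $\nu$ by exactly $p^{s_i}$. By Lemma \ref{A:labels}(a), every projection continues to have dimension at most $\nu$. By Lemma \ref{A:labels}(b) again, just after the group attached to $X'$ is used, the projection to $M_{X'}$ has dimension at most $\nu-p^{s_i}$. This gap survives the later operations, by Lemma \ref{A:labels}(a), because they take place at scales $p^{s_{i'}}$ dividing $p^{s_i}$. In total $\nu$ drops by at most $\sum_i2N_1p^{s_i+1}\leq r/2$.

Multiplying by further powers of $J$, we find for each $1\leq\nu\leq r/2$ an element $y_{X,\nu}\in V$ with three properties. All its components have degree at most $\nu$. Its $X$-component has degree exactly $\nu$. Its components of smaller type have degree less than $\nu$. Choose one $X$ of each type. The resulting elements $y_{X,\nu}$ are linearly independent: in a relation, consider the largest $\nu$ that occurs, and then the smallest type. Hence $\dim V\gg r\,m^n\gg d^n$.
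\end{proof}

\section{Integral B\"ottcher Coordinates}\label{sec:bot}

\begin{proof}[Proof of Theorem \ref{thm:bottcher}]
Two monic integral conjugates of $f$ differ by an affine map preserving the closed unit disk. So the integrality of $\phi$ does not depend on the model, and we may assume that $f(0)=0$ when convenient. Let $\psi$ be the compositional inverse of $\phi$.

\emph{Kummer type implies integrality.} Power maps and $\pm C_d$ have monic models with $\psi=z+c/z$, where $c^d=c$. For \eqref{eq:frob} it suffices to solve $\phi^\sigma\circ\Psi=\phi^p$ in $z+\Z_q[[1/z]]$, which we do as in Dwork's lemma. For any such series, the two sides agree modulo $p$. Adding $cz^{1-n}$ to $\phi$, with $n\geq1$, changes their difference by $pcz^{p-n}$ and lower terms. So the coefficients can be chosen successively in $\Z_q$.

\emph{The converse when $m=1$.} Let $\phi$ be integral and $f(0)=0$. Then $\bar f=z^q$, and $f\circ\psi=\psi(z^q)$ shows that $\bar\psi$ has coefficients in $\F_q$. Let $\tau$ be an automorphism of $\overline\Q_p$ fixing $\Z_q$, and suppose that $(f^\tau,\psi^\tau)\neq(f,\psi)$. Write $f^\tau-f=\lambda f_1$ and $\psi^\tau-\psi=\lambda\psi_1$, with $v(\lambda)>0$, $f_1,\psi_1$ integral and $(\bar f_1,\bar\psi_1)\neq0$. Since $\bar f'=0$, we obtain $\bar f_1\circ\bar\psi=\bar\psi_1(z^q)$. The right side contains no positive powers of $z$, and $f_1(0)=0$. So $\bar f_1=0$ and then $\bar\psi_1=0$, a contradiction. Thus $f$ and $\psi$ have coefficients in $\Z_q$.

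The Laurent series $\Psi=\psi^\sigma(\phi^p)$ is congruent to $z^p$ modulo $p$, and the composite \eqref{eq:frob} equals $f$. Suppose that $\Psi$ is not a polynomial. Write it as a polynomial plus $p^iR$, with $i\geq1$, $R\in z^{-1}\Z_q[[1/z]]$ and $\bar R\neq0$. Modulo $p^{i+1}$, the composite is then a polynomial plus $p^iR^{\sigma^{\ell-1}}(z^{q/p})$. This is impossible.

\emph{The converse when $m>1$.} Let $\phi$ be integral, and use $\HH\subset\EE$ as in Section \ref{sec:gen}. Let $\HH^*$ be the union of the finite Galois extensions of $\HH$ inside $\EE$. Their residue fields are the finite Galois extensions of $\Fb(x)$ in which $\infty$ splits completely, and they are unramified over $\HH$. The substitution $f^*\colon x\mapsto f(x)$ is an isometry of $\EE$ into itself that preserves $\HH^*$. For each $\tau\in\Delta=\Gal(\HH^*/\HH)$ there is $\tau'\in\Delta$ with $\tau f^*=f^*\tau'$.

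The series $\theta=\phi'(x)/\phi(x)$ satisfies $\theta=B\,f^*\theta$. We claim that it lies in the closure of $\HH^*$. Put $Q=q^i$, and suppose first that $\mu_Q\subset L$. The $\iota_\zeta$ with $\zeta^{d^i}=1$ are integral, so they lie in $\HH^*$. Hence so does
\[w=Q^{-1}\sum_{\zeta\in\mu_Q}\zeta^{-1}\iota_\zeta=\beta\,U(\beta^Q),\qquad U\in1+T\Lambda,\]
and $\theta\equiv-w^{-1}dw/dx\pmod Q$. Enlarging $L$ to $L'$ only tensors $\OO_{\HH^*}$ and $\OO_\EE$ with the free module $\OO_{L'}$. So for any $L$, $\theta$ is congruent modulo $Q$ to an element of $\HH^*$, as claimed.

Let $\Delta_i$ be the stabilizer of $\theta$ modulo $p^i$, and let $e$ be its index in $\Delta$. Since $\tau\theta-\theta=B\,f^*(\tau'\theta-\theta)$, the fixed field of $\Delta_i$ is stable under $f^*$. Its residue curve, of genus $\mathsf g$ say, thus has a self-map covering $\bar f$. This map has separable degree $m$ and is totally ramified at the $e$ points above $\infty$. Riemann--Hurwitz gives
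\[2\mathsf g-2\geq m(2\mathsf g-2)+e(m-1),\]
so $e\leq2$. Hence $\theta$ has at most two conjugates under $\Delta$. If there is a second one, $\theta_1$, then also $\theta_1=B\,f^*\theta_1$. The ratio $\theta_1/\theta$ is fixed by $f^*$, so it is constant, as one checks modulo successive powers of $\varpi_L$. It must be $-1$. In all cases $H=\theta^{-2}$ lies in $\OO_\HH$, and $f^*H=B^2H$.

Let $H_0$ be the polynomial part of $H=x^2+\cdots$. If $H\neq H_0$, write $H=H_0+\varpi_L^iR$ with $\bar R\neq0$. Then $\bar R\in\Fb(x)$ vanishes at $\infty$, so it has a finite pole. But $\bar R\circ\bar f-\bar B^2\bar R$ is a polynomial, whereas composing with $\bar f$ multiplies pole orders by at least $q$. This contradiction shows that $H=(x-b)^2-4c$ for some constants $b,c$. Solving $\phi'/\phi=H^{-1/2}$ gives $\psi=b+z+c/z$. Then $f\circ\psi=\psi(z^d)$ shows that $f$ is conjugate to $z^d$ if $c=0$, and to $\pm C_d$ otherwise.
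\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a local field $L\supset K_v$ over which $f$ becomes monic and integral after a conjugation, and make that conjugation. Then
\[v_p(e_n)=v_p[L(f^{-n}(a)):L]+O(1).\]
The lower bound in (a) follows from Theorems \ref{thm:local} and \ref{thm:bottcher}, and the upper bound was noted in the introduction. The lower bound in (b) follows from Proposition \ref{prop:tower}(a), which does not use the hypothesis on $\phi$.

Finally, let $f$ be of Kummer type and let $|a|_v$ be large, so that $v(a)<0$ after the conjugation. By Theorem \ref{thm:bottcher}, $\phi$ and $\psi$ converge outside the closed unit disk. Therefore $f^{-n}(a)=\{\psi(y):y^{d^n}=\phi(a)\}$. This set lies in $L(\mu_{d^n},\phi(a)^{1/d^n})$, whose degree over $L$ has $p$-part at most $q^{2n}$.
\end{proof}

\appendix
\section{Some Lemmas About Permutation Modules}

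Let a pro-$p$ group $P$ act continuously and transitively on a set $X$ of size $p^h$. Fix a chain $P=P_0\supset\cdots\supset P_h$ of subgroups of successive index $p$, ending in a point stabilizer. Put $X_s=P/P_s$, $A_s=\F_p^{X_s}$ and $M=A_h$, so that $A_0\subset\cdots\subset A_h$. Let $\chi_s\colon P_s\to\F_p$ be a character with kernel $P_{s+1}$. We call the action \emph{uniserial} if the corestriction $\cores\chi_s\in H^1(P,\F_p)$ is nonzero for every $s<h$, and we assume this from now on.

For a normal subgroup $N$, let $J_N$ be the ideal of $\F_p[P]$ generated by the $\sigma-1$ with $\sigma\in N$. Put $J=J_P$. The criterion in the first lemma is known; compare \cite{GLNS}.

\begin{alemma}\label{A:crit}
For $0\leq r\leq p^h$, $M$ has exactly one submodule $M^{(r)}$ of dimension $r$, and $JM^{(r)}=M^{(r-1)}$ for $r\geq1$. The only $P$-invariant partitions of $X$ are those into the fibers over some $X_s$.
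\end{alemma}
\begin{proof}
Inducing the flag of $\F_p[P_s/P_{s+1}]$ filters $A_{s+1}$ with $p$ factors $A_s$. For two consecutive factors, the top of the lower one and the socle of the upper one form an extension. By Shapiro's lemma its class is a nonzero multiple of $\cores\chi_s$. By induction on $s$, $M$ has a composition series $(M^{(r)})$ in which no two consecutive factors split. Induction on $r$ gives $JM^{(r)}=M^{(r-1)}$, and uniqueness follows from Nakayama's lemma. The functions constant on the blocks of an invariant partition form a submodule of $p$-power dimension, so they form some $A_s$.
\end{proof}

The \emph{degree} of $y\in M$ is the least $r$ with $y\in M^{(r)}$.

\begin{alemma}\label{A:normal}
Let $N$ be a closed normal subgroup acting nontrivially on $X_s$. Then the stabilizer in $N$ of a point of $X_s$ acts uniserially on its fiber in $X$. The submodule of $M$ killed by $J_N^b$ has dimension at most $bp^s$.
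\end{alemma}
\begin{proof}
Put $N_i=N\cap P_i$. By Lemma \ref{A:crit}, $NP_h\supseteq P_{s-1}$. So $N_s$ is transitive on the fiber, and $P_s/N_s=P_{s-1}/N_{s-1}$. For $i\geq s$, the corestriction of $\chi_i$ from $N_i$ to $N_s$ is the restriction of $\chi=\cores_{P_i}^{P_s}\chi_i$. If it vanishes, then $\chi$ extends to $P_{s-1}$, and so its corestriction to $P_{s-1}$ is zero. This contradicts $\cores\chi_i\neq0$. For the last claim, apply Lemma \ref{A:crit} on each of the $p^s$ fibers.
\end{proof}

\begin{alemma}\label{A:fix}
Let $S\subseteq N$ be closed normal subgroups. Suppose that $N$ acts nontrivially on $X_s$ and acts on $X$ with class at most $b$, and that the orbits of $S$ have size at most $c$. If $c^3bp^s\leq|X|$, then the set of fixed points of each element of $S$ is $S$-invariant.
\end{alemma}
\begin{proof}
Replace the groups by their images on $X$. Let $\mathfrak s$ be the augmentation ideal of $\F_p[S]$. Taking the diagonal of a permutation matrix gives a linear map $\F_p[S]\to M$, which sends $\sigma$ to the indicator function of its fixed points. This map is equivariant for conjugation by $P$. It kills $\mathfrak s^c$, because $\mathfrak s^cM=0$.

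The module $\mathfrak s/\mathfrak s^2$ is a quotient of $S$, so it is killed by $J_N^b$. For $i<c$, the module $\mathfrak s^i/\mathfrak s^{i+1}$ is a quotient of its $i$th tensor power, so it is killed by $J_N^{cb}$. Hence the image of our map is killed by $J_N^{c^2b}$. By Lemma \ref{A:normal}, it has dimension at most $c^2bp^s\leq|X|/c$. By Lemma \ref{A:crit}, it lies in the submodule of $S$-invariant functions.
\end{proof}

The map $X_{s+1}\to X_s$ is a $P$-equivariant torsor under $P_s/P_{s+1}\cong\F_p$. An element $\sigma$ that is trivial on $X_s$ translates each fiber. The amounts form a function $\lambda_\sigma\in A_s$, the \emph{label} of $\sigma$. The label is additive in $\sigma$ and equivariant for conjugation.

\begin{alemma}\label{A:labels}
Let $N$ be a normal subgroup acting trivially on $X_s$, where $s<h$, and let $U\subseteq A_s$ be its module of labels.
\begin{enumerate}
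\item If $r>0$ and $p^s\mid r$, then $J_NM^{(r)}\subseteq M^{(r-p^s)}$.
\item Let $r=r_0+p^s+e$, with $r_0\geq0$, $p^{s+1}\mid r_0$ and $0<e\leq p^s$. If $U=0$, then $J_NM^{(r)}\subseteq M^{(r_0)}$. Otherwise $J_NM^{(r)}=M^{(r_0+e')}$, where $A_s^{(e')}$ is the span $UA_s^{(e)}$ of the pointwise products. In this case $e'\geq e$.
\item If $p^i<\dim U\leq p^{i+1}$, then the products of $p$ elements of $U$ span $A_{i+1}$.
\end{enumerate}
\end{alemma}
\begin{proof}
Inducing a $P_s$-stable flag of $\F_p[P_s/P_h]$ shows that $M^{((b+1)p^s)}/M^{(bp^s)}\cong A_s$. This gives (a).

Likewise $M^{(r_0+p^{s+1})}/M^{(r_0)}\cong A_{s+1}$. The image of $M^{(r)}$ here consists of the functions that are affine on each fiber over $X_s$, with slope in $A_s^{(e)}$. Up to sign, $\sigma-1$ sends such a function to $\lambda_\sigma$ times its slope. With Lemma \ref{A:crit} this gives (b), since a nonzero $U$ contains the constants.

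In (c), we have $A_i\subset U\subseteq A_{i+1}$, and $U$ contains a function $y$ of slope $1$ on each fiber of $X_{i+1}\to X_i$. Then $A_{i+1}=\sum_{b<p}A_iy^b$.
\end{proof}

\begin{alemma}\label{A:brauer}
If $X$ and $X'$ are finite transitive $P$-sets and $\F_p^X\cong\F_p^{X'}$, then $X\cong X'$.
\end{alemma}
\begin{proof}
We may assume that $P$ is finite. For a subgroup $Q$, take the $Q$-invariants of $\F_p^X$ modulo the traces from proper subgroups of $Q$. This is the Brauer quotient, and its dimension is the number of fixed points of $Q$ on $X$. So a point stabilizer of $X$ fixes a point of $X'$, and $|X|=|X'|$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AHPW} J.~Anderson, S.~Hamblen, B.~Poonen and L.~Walton, \emph{Local arboreal representations}, Int. Math. Res. Not. (2018); arXiv:1610.04969.
\bibitem{BP} M.~Barcau and V.~Pa\c sol, \emph{Iterated extensions and the ramification dichotomy}, arXiv:2606.29310.
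\bibitem{Berger} L.~Berger, \emph{Iterated extensions and relative Lubin--Tate groups}, Ann. Math. Qu\'e. 40 (2016); arXiv:1411.7064.
\bibitem{Bridy} A.~Bridy, P.~Ingram, R.~Jones, J.~Juul, A.~Levy, M.~Manes, S.~Rubinstein-Salzedo and J.~H. Silverman, \emph{Finite ramification for preimage fields of postcritically finite morphisms}, Math. Res. Lett. 24 (2017); arXiv:1511.00194.
\bibitem{Feiner} A.~Feiner, \emph{Infinitely wildly ramified arboreal representations for postcritically finite polynomials with potential good reduction}, arXiv:2310.09372.
\bibitem{GLNS} R.~Grigorchuk, Y.~Leonov, V.~Nekrashevych and V.~Sushchansky, \emph{Self-similar groups, automatic sequences, and unitriangular representations}, Bull. Math. Sci. 6 (2016).
\bibitem{HJ} S.~Hamblen and R.~Jones, \emph{Roots of unity and higher ramification in iterated extensions}, arXiv:2211.02087.
\bibitem{Ingram} P.~Ingram, \emph{Arboreal Galois representations and uniformization of polynomial dynamics}, Bull. Lond. Math. Soc. 45 (2013); arXiv:1111.3607.
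\bibitem{SS} A.~Salerno and J.~H. Silverman, \emph{Integrality properties of B\"ottcher coordinates for one-dimensional superattracting germs}, Ergodic Theory Dynam. Systems 40 (2020); arXiv:1708.09275.
\bibitem{Serre} J.-P.~Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.
\bibitem{Sing} M.~O.-S. Sing, \emph{A dynamical analogue of Sen's theorem}, Int. Math. Res. Not. (2023).
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{stacks.math.columbia.edu}.
\end{thebibliography}

\end{document}
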